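# A short proof of the Dávila–Pistoia–Vaira theorem on bubbling along a closed geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dávila, Pistoia and Vaira proved that, on a closed manifold of dimension $n\ge8$, the equation $-\Delta u+hu=u^{\frac{n+1}{n-3}\pm\epsilon}$ has solutions concentrating along a nondegenerate closed geodesic. We give a short self-contained proof. It uses one expansion of the uncorrected bubble, one linear estimate on the whole manifold, and one application of Schauder's fixed point theorem.

## 1. The theorem and what is new

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n=N+1$. Let $h\in C^1(M)$ be such that $-\Delta+h$ is coercive. Put $p=\frac{N+2}{N-2}$ and $m=\frac{N-2}2$. Fix a sign $\pm$ and consider
$$-\Delta u+hu=u^q,\qquad u>0,\qquad q=p\pm\epsilon. \tag{1}$$
The standard bubble $w(z)=(N(N-2))^{m/2}(1+|z|^2)^{-m}$ solves $\Delta w+w^p=0$ in $\mathbb R^N$. Let $\lambda$ be the positive eigenvalue of $\Delta+pw^{p-1}$.

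Let $\Gamma$ be a simple closed geodesic with arclength $t$. Let $(t,x)$, $|x|<2r_0$, be Fermi coordinates on a small tube around $\Gamma$, defined by a parallel orthonormal normal frame. Fix a smooth cutoff $\chi(|x|)\in[0,1]$, supported in the tube and equal to $1$ for $|x|\le r_0$. In curvature terms, the index $0$ refers to $t$, repeated indices are summed over $1,\dots,N$, and the sign is such that $R_{1212}$ is a sectional curvature.

The geodesic is *nondegenerate* if the Jacobi operator $(\mathcal Jd)_j=\ddot d_j+R_{0j0k}d_k$ is injective on normal fields along $\Gamma$. The width of the bubble is governed by the periodic equation
$$-\ddot\mu+a_n\sigma\mu\pm\frac{b_n}{\mu}=0\quad\text{on }\Gamma, \tag{2}$$
where
$$a_n=\frac{4(n-2)}{(n-3)(n+1)},\quad b_n=\frac{(n-3)^2(n-5)}{4(n+1)},\quad \sigma=h-\frac{n-3}{4(n-2)}\big(R_g+\mathrm{Ric}_{00}\big).$$
A positive solution $\mu_0$ is *nondegenerate* if $\mathcal M=\partial_t^2-a_n\sigma\pm b_n\mu_0^{-2}$ is injective on periodic functions.

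**Theorem** (Dávila–Pistoia–Vaira [2]). *Let $n\ge8$, let $\Gamma$ be nondegenerate, and let $\mu_0$ be a nondegenerate positive solution of (2). Put $\kappa=\frac{\sqrt\lambda}{2\pi}\int_\Gamma\mu_0^{-1}dt$. For every $\nu>0$ there is $\epsilon_0>0$ such that (1) has a solution $u_\epsilon$ for every $\epsilon\in(0,\epsilon_0)$ satisfying*
$$|\epsilon k^2-\kappa^2|>\nu\sqrt\epsilon\qquad(k=1,2,\dots). \tag{3}$$
*This solution has the form*
$$u_\epsilon=c_\epsilon\,\chi\,\mu_\epsilon^{-m}\,w\Big(\frac{x-d_\epsilon}{\mu_\epsilon}\Big)+r_\epsilon,\qquad |\nabla^kr_\epsilon|\le \frac{C\epsilon^{m/2}}{(\sqrt\epsilon+\operatorname{dist}(\cdot,\Gamma))^{N-4+k}}\quad(k=0,1).$$
*Here $c_\epsilon\to1$, while $\mu_\epsilon=\sqrt\epsilon\,\mu_0+o(\epsilon)$ and $d_\epsilon=\epsilon d_0+o(\epsilon)$ in $C^1$, for a fixed $C^2$ normal field $d_0$ (smooth if $h$ is). In particular $r_\epsilon\to0$ in $H^1(M)$, and $|\nabla u_\epsilon|^2$ converges weakly to $\int|\nabla w|^2$ times arclength measure on $\Gamma$.*

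**The constants.** Three constants are misprinted in the arXiv text of [2] and are corrected above.

- There, $a_n$ and $\sigma$ are defined through the projection computed in (12) below, but the printed closed forms are not its values. Our values agree with those of [3] for curves, and the final remark shows that they are forced.
- There, as here, $\epsilon k^2=\kappa^2$ describes the resonances of $\epsilon\mu_0^2\partial_t^2+\lambda$ to leading order. The printed factor $\pi/2$ in $\kappa$ should be $1/(2\pi)$, as the case of constant $\mu_0$ shows.

**Known proofs.** The proof in [2] follows the infinite-dimensional reduction of del Pino, Musso and Pacard [5], and refers to that paper for most of the analysis. It requires a second-order approximate solution with logarithmic corrections, an inner–outer gluing, a linear theory with infinitely many constraints, a nonlinear projected problem with Lipschitz dependence on the parameters, and a further fixed point argument for the parameters.

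Deng, Musso and Pistoia [3] treat minimal submanifolds of any dimension and codimension at least $7$. They use approximations of high order and obtain solutions along a sequence $\epsilon\to0$. I know of no other proof without symmetry assumptions.

**What is new.** The contribution is the proof, which needs none of the five steps just listed. It rests on three points.

1. We impose no orthogonality constraints. Subtracting a fibrewise projection makes the linearized operator uniformly invertible on all of $M$. The added term vanishes at the end by positivity.
2. An exact identity shows that the remainder enters the parameter equations, to leading order, as a $t$-derivative. This gains a factor $\sqrt\epsilon$, so the uncorrected bubble is accurate enough, even for $h\in C^1$.
3. All unknowns are found at once in a compact convex set, so no Lipschitz estimates are needed.

The resonant amplitude $e$ and the gap condition come from [4, 5]. Blow-up proofs of weighted estimates are standard; see [5]. Adding a projection to remove a kernel is E. Schmidt's device from bifurcation theory. The normalization of $u$ below appears in [3], and Schauder's theorem is commonly used in parabolic gluing, for example in [9].

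Besides basic elliptic theory, we use three classical facts.

**(A)** [1, 7] The kernel of $\Delta+pw^{p-1}$ in $\dot H^1(\mathbb R^N)$ is spanned by the $\partial_jw$ and $mw+z\cdot\nabla w$. Its positive spectrum in $L^2$ is one simple eigenvalue $\lambda$. The normalized eigenfunction $Z$ is radial and decays exponentially with its derivatives.

**(B)** [8] The Green function of $-\Delta+h$ is $O(\operatorname{dist}^{2-n})$, and its gradient is $O(\operatorname{dist}^{1-n})$.

**(C)** [6] In Fermi coordinates, $g_{00}=1-R_{0k0l}x_kx_l+O(|x|^3)$, $g_{0j}=O(|x|^2)$, and $g_{ij}=\delta_{ij}-\frac13R_{ikjl}x_kx_l+O(|x|^3)$. Hence, with smooth coefficients,
$$\begin{aligned}\Delta={}&\partial_t^2+\Delta_x+\tfrac13R_{ikjl}x_kx_l\,\partial_{x_i}\partial_{x_j}-\big(\tfrac23R_{ijik}+R_{0j0k}\big)x_k\,\partial_{x_j}\\&+O(|x|^3)\partial_x^2+O(|x|^2)\partial_x+O(|x|^2)\partial_x\partial_t+O(|x|)\partial_t+O(|x|^2)\partial_t^2 .\end{aligned}\tag{4}$$

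## 2. Set-up

Put $\rho=\sqrt\epsilon$ and $u=\epsilon^{-1/(q-1)}v$. We shall solve
$$\epsilon(\Delta-h)v+v_+^q=0. \tag{5}$$

**The ansatz.** Let $\xi=(\xi_1,\dots,\xi_{N+1})$ consist of a normal field and a function on $\Gamma$, and let $\mathcal A=\mathcal J\oplus\mathcal M$ act on such $\xi$. With $d_0$ a fixed normal field, chosen in Lemma 1, set
$$d=d_0+(\xi_1,\dots,\xi_N),\quad \mu=\mu_0+\rho\,\xi_{N+1},\quad z=\frac{x-\epsilon d}{\rho},\quad W=\mu^{-m}w(z/\mu).$$
Write $\partial_j=\partial/\partial z_j$ and $\langle z\rangle=1+|z|$. Define
$$Z_0=\mu^{-N/2}Z(z/\mu),\qquad Z_j=-\frac{\partial_jW}{\gamma_j}\ \ (1\le j\le N),\qquad Z_{N+1}=\frac{\partial_\mu W}{\gamma_{N+1}},$$
where $\gamma_j$ is the $L^2(dz)$ norm of the numerator. By scaling, $\gamma_j$ does not depend on $\mu$. The $Z_j$ are orthonormal, and
$$(\Delta_z+pW^{p-1})Z_j=\lambda_j\mu^{-2}Z_j,\qquad \lambda_0=\lambda,\quad\lambda_j=0\ \ (j\ge1).$$

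The normal frame may return rotated after one turn around $\Gamma$. This is harmless: quantities indexed by $1\le j\le N$ are components of normal vectors, and "periodic" is understood in that sense.

Put $U=\chi W$, $\psi_j=\chi Z_j$ and $L=\epsilon(\Delta-h)+qU^{q-1}$. We look for
$$v=U+\epsilon\,\big(e(t)\psi_0+\phi\big).$$

**Norms.** Let $\omega=\rho/(\rho+\operatorname{dist}(\cdot,\Gamma))$. Then $\omega\asymp\langle z\rangle^{-1}$ in the tube, and $\omega\asymp\rho$ where $\chi\ne1$. Since $c\rho\le\omega\le1$, we have $\omega^{\epsilon}\asymp1$, so $q$ may be replaced by $p$ in powers of $\omega$. Define
$$\|\phi\|_*=\|\omega^{4-N}\phi\|_\infty+\rho\|\omega^{3-N}\nabla\phi\|_\infty,\qquad \|f\|_{**}=\|\omega^{2-N}f\|_\infty,$$
and the fibre integral
$$[f](t)=\rho^{-N}\int_{|x|<2r_0}f\sqrt{\det g}\,dx .$$
The hypothesis $N\ge7$ gives $\langle z\rangle^{3-N}\in L^2(\mathbb R^N)$, hence $[\omega^{2N-6}]\le C$. It also gives $q<2$ for small $\epsilon$.

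**The convex set.** Let
$$Te=\epsilon\ddot e+\Big(\lambda\mu_0^{-2}-\epsilon\,\mu_0^{-1/2}\,\partial_t^2(\mu_0^{1/2})\Big)e .$$
The last term is included to make $T$ explicitly solvable. For $K\ge1$, let $\mathcal K$ be the set of triples $(\xi,e,\phi)$, with $\xi,e\in C^{1,1}$ periodic and $\phi$ Lipschitz on $M$, such that
$$\begin{gathered}\|Te\|_\infty\le K,\qquad \|\phi\|_*\le K^2,\qquad \|e\|_\infty+\rho\|\dot e\|_\infty\le K^3,\\ \|\ddot\xi\|_\infty\le K^4,\qquad \|\xi\|_{C^1}\le K^{-3}.\end{gathered}\tag{6}$$
For fixed $\epsilon$, this is a nonempty compact convex subset of $C^1\times C^1\times C^0$.

All estimates below are uniform on $\mathcal K$ for $\epsilon<\epsilon_0(K)$. **Constants in $C$ and $O(\cdot)$ do not depend on $K$.** Those in $O_K(\cdot)$ may, and $o(\cdot)$ refers to $\epsilon\to0$ with $K$ fixed. For instance, $\mu,\mu^{-1},\dot\mu,\ddot\mu,d,\dot d$ and $\rho\ddot d$ are $O(1)$, while $e,\rho\dot e$ and $\epsilon\ddot e$ are $O_K(1)$.

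**Elementary estimates.** In the variables $(t,z)$,
$$x=\rho(z+\rho d),\qquad \partial_{x_j}=\rho^{-1}\partial_j,\qquad \partial_t|_x=\partial_t|_z-\rho\,\dot d\cdot\nabla_z. \tag{7}$$
Also $|\partial_\mu^i\nabla_z^kY|\le C\langle z\rangle^{2-N-k}$ for $Y=W$ and $Y=Z_j$. So (4) gives $(\Delta-h)\psi_j=\epsilon^{-1}\chi\Delta_zZ_j+O(\omega^{N-2})$. Moreover $qU^{q-1}=pW^{p-1}+O(\epsilon)$ in the tube, and $\chi^2\sqrt{\det g}=1+O(\epsilon\langle z\rangle^2)$ for all $z$. Therefore
$$L\psi_j=\lambda_j\mu^{-2}\psi_j+O(\epsilon\omega^{N-2}),\qquad [\psi_j\psi_k]=\delta_{jk}+O(\epsilon). \tag{8}$$
For a function $\vartheta(t)$, the product rule reads
$$L(\vartheta\psi_j)=\epsilon\ddot\vartheta\,|\nabla t|^2\psi_j+\epsilon\dot\vartheta\,X\psi_j+\vartheta L\psi_j,\qquad X\psi:=2\nabla t\cdot\nabla\psi+\psi\,\Delta t. \tag{9}$$
By (C), $|\nabla t|^2=1+O(|x|^2)$ and $X=2|\nabla t|^2\partial_t+O(|x|^2)\partial_x+O(|x|)$. With (7) and the exponential decay of $Z_0$, this gives
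$$|X\psi_j|+|\partial_tX\psi_j|\le C\omega^{N-2},\qquad X\psi_0=2\dot\mu\,\chi\,\partial_\mu Z_0+O(\rho\,\omega^{N-2}). \tag{10}$$

## 3. The error of the bubble

**Lemma 1.** *Let $E=(\Delta-h)U+\epsilon^{-1}U^q$. There are $d_0\in C^2$ and $f_0\in C^1$, independent of $\epsilon$ and $K$, such that*
$$\|E\|_{**}\le C,\qquad [E\psi_0]=f_0+O(\rho),\qquad [E\psi_j]=\gamma_j\rho\,(\mathcal A\xi)_j+o(\rho)\quad(1\le j\le N+1).$$

*Proof.* Where $\chi\ne1$ we have $E=O(\rho^{N-2})$. Where $\chi=1$, insert (7) into (4). We have
$$\epsilon^{-1}(\Delta_zW+W^q)=\pm W^p\ln W+O(\epsilon\langle z\rangle^{-N}).$$
Since $W$ is radial, $\partial_i\partial_jW$ is a combination of $\delta_{ij}$ and $z_iz_j$. The antisymmetries of $R$ then give
$$R_{ikjl}(z+\rho d)_k(z+\rho d)_l\,\partial_i\partial_jW=R_{ijik}(z_k+2\rho d_k)\,\partial_jW+O(\epsilon\langle z\rangle^{-N}).$$
With dots denoting $t$-derivatives at fixed $z$, we obtain
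$$E=E_0+\rho\,(D+E_1+E_2), \tag{11}$$
where
$$\begin{aligned}E_0&=\ddot W-h(t,0)W-\big(\tfrac13R_{ijik}+R_{0j0k}\big)z_k\partial_jW\pm W^p\ln W,\\ D&=-(\mathcal Jd)\cdot\nabla_zW-2\dot d\cdot\nabla_z\dot W.\end{aligned}$$

The term $E_1$ collects $-(z\cdot\nabla_xh(t,0))W$ and the leading Taylor terms of the first four remainders in (4). These have the forms $P_3\nabla^2W$, $P_2\nabla W$, $P_2\nabla\dot W$ and $P_1\dot W$, with $P_i(t,z)$ a homogeneous polynomial of degree $i$ in $z$. Thus $E_1$ is odd in $z$ and depends only on $(t,\mu,\dot\mu,z)$.

The term $E_2$ consists of terms $O(\rho\langle z\rangle^{4-N})$ and the contribution of the Taylor remainder of $h\in C^1$. Since $\rho\langle z\rangle\le C$ in the tube, we have $|E_1|+|E_2|\le C\langle z\rangle^{3-N}$, and $E_2=o(1)$ for bounded $z$.

It follows that $\|E\|_{**}\le C$. The factor $\chi\sqrt{\det g}$ and the region $|z|\ge c/\rho$ change the projections only by $O(\epsilon)$. By dominated convergence,
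$$[E\psi_j]=\int_{\mathbb R^N}\big(E_0+\rho D+\rho E_1\big)Z_j\,dz+o(\rho).$$
Note that $E_0$, $Z_0$ and $Z_{N+1}$ are even in $z$, while $D$, $E_1$ and $Z_1,\dots,Z_N$ are odd.

*The case $j=0$.* The coefficient of $\ddot\mu$ in $E_0$ is $\partial_\mu W$, which is orthogonal to $Z_0$. So $\int E_0Z_0$ is a $C^1$ function of $(t,\mu,\dot\mu)$. Let $f_0(t)$ be its value at $(t,\mu_0,\dot\mu_0)$, and use $\|\mu-\mu_0\|_{C^1}\le\rho$.

*The case $1\le j\le N$.* We have $2\int\partial_k\dot W\,\partial_jW=\delta_{jk}\frac{d}{dt}\gamma_j^2=0$, so $\int DZ_j=\gamma_j(\mathcal Jd)_j$. Since $\mathcal J$ is invertible and $E_1$ does not involve $d$, we can define $d_0$ by
$$\gamma_j(\mathcal Jd_0)_j=-\int E_1Z_j\,dz\,\Big|_{\mu=\mu_0}.$$
The claim follows.

*The case $j=N+1$.* Put $I=\int w^2$, $B=\gamma_{N+1}^2$ and $J=\int w^{p+1}$. By scaling,
$$\int(\partial_\mu W)^2=B,\quad \int W^2=\mu^2I,\quad \int W^{p+1}=J,\quad \int W^{p+1}\ln W=\text{const}-mJ\ln\mu .$$
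Differentiate these in $\mu$. Use also $z\cdot\nabla W=-\mu\partial_\mu W-mW$ and $\frac13R_{ijij}+R_{0j0j}=\frac13(R_g+\mathrm{Ric}_{00})$. The result is
$$\int E_0\,\partial_\mu W=B\ddot\mu-Ih\mu+\frac{B+mI}{3N}(R_g+\mathrm{Ric}_{00})\mu\mp\frac{mJ}{(p+1)\mu}. \tag{12}$$

To evaluate the constants, let $\tau=(1+|z|^2)^{-1}$. Beta integrals give $\int\tau w^2=\frac{N-4}{2(N-2)}I$ and $\int\tau^2w^2=\frac{N-4}{4(N-1)}I$. Since $\partial_\mu W|_{\mu=1}=m(1-2\tau)w$ and $w^{p-1}=N(N-2)\tau^2$,
$$B=\frac{(N-2)(N+2)}{4(N-1)}I,\qquad J=\frac{N(N-2)(N-4)}{4(N-1)}I.$$
So (12) equals $B(\ddot\mu-a_n\sigma\mu\mp b_n/\mu)$. By (2), this is $B\rho\,\mathcal M\xi_{N+1}+O(\epsilon)$. ∎

## 4. Linear estimates

Define the moments of $\phi$ and a fibrewise operator $\Pi$ by
$$\alpha_j=\big[\,|\nabla t|^2\psi_j\phi\,\big],\qquad \Pi\phi=2\lambda\mu^{-2}\sum_{j=0}^{N+1}\alpha_j\psi_j .$$

**Lemma 2.** *Let $\epsilon$ be small and $\|\xi\|_{C^1}\le1$. For each $f\in L^\infty(M)$, the equation $(L-\Pi)\phi=f$ has a unique continuous weak solution. It lies in $W^{2,r}(M)$ for all $r<\infty$, and $\|\phi\|_*\le C\|f\|_{**}$.*

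*Proof.* **Step 1.** We first show
$$\|\phi\|_*\le C\|\epsilon(\Delta-h)\phi\|_{**}. \tag{13}$$
Suppose the norm on the right is $1$. By (B), for $k=0,1$ and $P\in M$,
$$|\nabla^k\phi(P)|\le C\epsilon^{-1}\int_M\operatorname{dist}(P,\cdot)^{1-N-k}\,\omega^{N-2}.$$
If $P=(t,\rho y)$ is in the tube, integrate first along $\Gamma$. The region $\{|x|<r_0\}$ then contributes at most
$$C\rho^{-k}\int_{\mathbb R^N}|y-y'|^{2-N-k}\langle y'\rangle^{2-N}dy'\le C\rho^{-k}\langle y\rangle^{4-N-k}.$$
In all remaining cases, either $\omega\le C\rho$ or the kernel is bounded. Since $\int_M\omega^{N-2}\le C\rho^{N-2}$, these cases contribute at most $C\rho^{N-4}\le C\rho^{-k}\omega(P)^{N-4+k}$. This proves (13).

**Step 2.** The operator $(\Delta-h)^{-1}(qU^{q-1}-\Pi)$ is compact on $C^0(M)$. By the Fredholm alternative and elliptic regularity, it suffices to prove the a priori bound. Suppose it fails. Then there are $\epsilon_i\to0$, parameters with $\|\xi\|_{C^1}\le1$, and functions $\phi_i$ with $\|\phi_i\|_*=1$ and $\|(L-\Pi)\phi_i\|_{**}\to0$.

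Take any points $t_i$ and put $\delta_i=\rho_i\mu_0(t_i)$. Along a subsequence, $\phi_i(t_i+\delta_is,\delta_iy)$ converges locally uniformly on $\mathbb R\times\mathbb R^N$ to a function $\Phi$ with
$$|\Phi|\le C\langle y\rangle^{4-N},\qquad|\nabla\Phi|\le C\langle y\rangle^{3-N}.$$
The moments pass to the limit by dominated convergence. Hence
$$\partial_s^2\Phi=H\Phi,\qquad H=-\Delta_y-pw^{p-1}+2\lambda\sum_jZ_j\langle Z_j,\cdot\rangle_{L^2},$$
where the $Z_j$ are taken at $\mu=1$. By (A), $H\ge0$ on $L^2(\mathbb R^N)$.

We claim that $\Phi=0$. After mollifying in $s$, we may assume that $\Psi=\partial_s\Phi$ is a smooth bounded curve in $L^2(\mathbb R^N)$. It lies in the domain of $H$, because $H\Psi=\partial_s^2\Psi\in L^2$. Then
$$\tfrac12\partial_s^2\|\Psi\|_2^2=\|\partial_s\Psi\|_2^2+\langle H\Psi,\Psi\rangle\ge0 .$$
A bounded convex function on $\mathbb R$ is constant, so $\partial_s\Psi=0$. Thus $\Phi$ is affine in $s$ and bounded, hence independent of $s$, and $H\Phi=0$. Testing with $Z_j$, which the decay allows, gives $(2\lambda-\lambda_j)\int\Phi Z_j=0$. So $\Phi\in\dot H^1$ lies in the kernel described in (A) and is orthogonal to it. Hence $\Phi=0$.

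Since the $t_i$ were arbitrary, $\phi_i\to0$ uniformly on $\{|x|\le r\rho_i\}$ for every $r>1$. Using $U^{q-1}\le C\omega^4$ and $|\phi_i|\le\omega^{N-4}$ outside this set, we get
$$\|qU^{q-1}\phi_i\|_{**}+\|\Pi\phi_i\|_{**}\le o(1)+Cr^{-2}+Cr^{6-N}.$$
Hence $\|\epsilon_i(\Delta-h)\phi_i\|_{**}\to0$, which contradicts (13). ∎

**Lemma 3.** *Let $\epsilon$ be small and satisfy (3). Then $\mathcal A$ and $T$ are bijections from periodic $C^{1,1}$ to periodic $L^\infty$, and:*

(a) *$\|\ddot\xi\|_\infty\le C\|\mathcal A\xi\|_\infty$. If $\mathcal A\xi=f+\dot\beta$ with $\beta$ periodic and Lipschitz, then $\|\xi\|_{C^1}\le C(\|f\|_\infty+\|\beta\|_\infty)$.*

(b) *If $Te=f+\rho f_1$ with $f,f_1$ periodic, then $\|e\|_\infty+\rho\|\dot e\|_\infty\le C(\|f\|_{C^1}+\|f_1\|_\infty)$.*

*Proof.* (a) Write $\mathcal A=\partial_t^2+Q(t)$ and $\eta=\dot\xi-\beta$. The equation becomes $\dot\xi=\eta+\beta$, $\dot\eta=-Q\xi+f$. By the two nondegeneracy hypotheses, the homogeneous system has no nonzero periodic solution. Variation of constants gives a unique periodic solution and the $C^1$ bound. The bound on $\ddot\xi$ follows by taking $\beta=0$.

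(b) Put $s=\frac{\sqrt\lambda}{\rho}\int_0^t\mu_0^{-1}$ and $e=\mu_0^{1/2}\eta(s)$. Then $Te=\lambda\mu_0^{-3/2}(\eta''+\eta)$, and the period in $s$ is $S=2\pi\kappa/\rho$.

Apply (3) to the integer $k$ nearest to $\kappa/\rho$. This gives $|k-\kappa/\rho|\ge\nu/(3\kappa)$, so $|\sin(S/2)|\ge2\nu/(3\kappa)$. Hence $\eta''+\eta=\varphi$ has a unique periodic solution. Integration by parts gives
$$2\sin(S/2)\,(\eta+i\eta')(s)=\int_0^S\varphi(s+\tau)\exp\big(i(\tau-S/2)\big)\,d\tau .$$
The right side is bounded by $S\|\varphi\|_\infty$, and also by $2\|\varphi\|_\infty+\int_0^S|\varphi'|$. Use the first bound for the term $\rho f_1$ and the second for the term $f$. ∎

## 5. Proof of the theorem

**Step 1: reduction to a system.** Let $\zeta=e\psi_0+\phi$. Equation (5) for $v=U+\epsilon\zeta$ reads $L\phi+F=0$, where
$$F=E+L(e\psi_0)+\mathcal N,\qquad \mathcal N=\epsilon^{-1}\big((U+\epsilon\zeta)_+^q-U^q-q\epsilon U^{q-1}\zeta\big).$$
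Multiply (9) by $\phi$ and integrate over $M$. Since $L$ is symmetric and $\vartheta$ is arbitrary, we obtain an exact identity of distributions in $t$:
$$[\psi_j(L\phi+F)]=\epsilon\ddot\alpha_j+\lambda_j\mu^{-2}\alpha_j+G_j, \tag{14}$$
where
$$G_j=[F\psi_j]-\epsilon\frac d{dt}[\phi X\psi_j]+\Big([\phi L\psi_j]-\lambda_j\mu^{-2}\alpha_j\Big). \tag{15}$$

It suffices to solve
$$(L-\Pi)\phi+F=0,\qquad G_0=\dots=G_{N+1}=0. \tag{16}$$
Indeed, (14) and (16) give
$$\epsilon\ddot\alpha_j=\mu^{-2}\Big(2\lambda\sum_k[\psi_j\psi_k]\alpha_k-\lambda_j\alpha_j\Big).$$
Multiply by $\alpha_j$, sum over $j$ and integrate. By (8),
$$-\epsilon\int_\Gamma|\dot\alpha|^2\ge\frac\lambda2\int_\Gamma\mu^{-2}|\alpha|^2 .$$
So $\alpha=0$. Hence $\Pi\phi=0$ and $L\phi+F=0$.

**Step 2: estimates on $\mathcal K$.** We claim that
$$\begin{gathered}\|F\|_{**}\le CK,\qquad G_0=Te+f_0+O(K^2\rho),\\ \frac{G_j}{\gamma_j\rho}=(\mathcal A\xi)_j+\rho\dot\beta_j+o(1)\quad(j\ge1),\qquad\text{with }\ |\beta|+\rho|\dot\beta|\le CK^3 .\end{gathered}\tag{17}$$
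Lemma 1 handles $E$. We estimate the other terms in turn.

*The nonlinear term.* We have $\|\zeta\|_*=O_K(1)$. Where $\chi=1$, we have $U\asymp\omega^{N-2}$. Since $1<q<2$,
$$|\mathcal N|\le C\epsilon U^{q-2}\zeta^2=O_K\big(\epsilon\,\omega^{6-N}\omega^{2N-8}\big).$$
Elsewhere $U+\epsilon|\zeta|=O_K(\rho^{N-2})$, so $\mathcal N=O_K(\rho^N)$. Thus $\|\mathcal N\|_{**}=O_K(\epsilon)$.

*The resonant term.* By (8)–(10) and the exponential decay of $Z_0$,
$$L(e\psi_0)=(Te+\theta)\psi_0+2\epsilon\dot e\dot\mu\,\chi\,\partial_\mu Z_0+O_K(\epsilon\omega^{N-2}),$$
where $\theta(t)=\lambda(\mu^{-2}-\mu_0^{-2})e$. We have $\theta=O(\rho)$, because $|\mu-\mu_0|\le K^{-3}\rho$ and $|e|\le K^3$. This proves $\|F\|_{**}\le CK$.

By scaling, $2\int Z_j\,\partial_\mu Z_0\,dz=c_j/\mu$ with constants $c_j$. Here $c_0=0$ because $Z_0$ is normalized, and $c_1=\dots=c_N=0$ by parity. Hence
$$[\psi_jL(e\psi_0)]=\delta_{j0}(Te+\theta)+\epsilon\frac d{dt}\Big(\frac{c_je\dot\mu}{\mu}\Big)+O_K(\epsilon).$$

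*The terms linear in $\phi$.* The last term of (15) is $O_K(\epsilon)$. This follows from (8) and $(|\nabla t|^2-1)\psi_0=O(\epsilon\omega^{N-2})$. By (10),
$$\big|[\phi X\psi_j]\big|+\rho\Big|\frac d{dt}[\phi X\psi_j]\Big|\le C\|\phi\|_*\le CK^2 .$$

Adding these contributions gives (17), with $\gamma_j\beta_j=c_je\dot\mu/\mu-[\phi X\psi_j]$.

**Step 3: the fixed point.** Using Lemmas 2 and 3, define a map $(\xi,e,\phi)\mapsto(\tilde\xi,\tilde e,\tilde\phi)$ on $\mathcal K$ by
$$(L-\Pi)\tilde\phi=-F,\qquad T\tilde e=Te-G_0,\qquad (\mathcal A\tilde\xi)_j=(\mathcal A\xi)_j-\frac{G_j}{\gamma_j\rho}. \tag{18}$$
Here $L,\Pi,F$ and $G_j$ are evaluated at $(\xi,e,\phi)$. Fixed points of this map solve (16). By (17) and Lemmas 2 and 3,
$$\begin{gathered}\|T\tilde e\|_\infty\le C,\qquad \|\tilde\phi\|_*\le CK,\qquad \|\tilde e\|_\infty+\rho\|\dot{\tilde e}\|_\infty\le CK^2,\\ \|\ddot{\tilde\xi}\|_\infty\le CK^3,\qquad \|\tilde\xi\|_{C^1}\le CK^3\rho+o(1).\end{gathered}$$
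Fix $K>C$, and then take $\epsilon$ small. Comparison with (6) shows that the map sends $\mathcal K$ into itself.

The map is continuous in the topology of $C^1\times C^1\times C^0$. To see this, fix $\epsilon$ and take a convergent sequence in $\mathcal K$. Then $\ddot\xi$, $\ddot e$ and $\nabla\phi$ converge weak-$*$ in $L^\infty$. They enter $F$ and the integrands of the $G_j$ affinely, with uniformly convergent coefficients. So the right sides of (18) converge weak-$*$, while the coefficients of $L-\Pi$ converge uniformly. The images lie in the compact set $\mathcal K$, and each of their limit points solves the limiting system (18). That system has a unique solution, so the images converge to it.

Schauder's theorem now gives a fixed point. By Step 1, $v=U+\epsilon\zeta$ solves (5).

**Step 4: conclusion.** By elliptic regularity, $v\in C^2(M)$. Testing (5) with the negative part of $v$ and using coercivity gives $v\ge0$. On $\Gamma$ we have $v\ge c-O_K(\epsilon)>0$, so $v>0$ on $M$ by the strong maximum principle. Hence $u_\epsilon=\epsilon^{-1/(q-1)}v$ solves (1).

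Finally, put
$$\mu_\epsilon=\rho\mu,\qquad d_\epsilon=\epsilon d,\qquad c_\epsilon=\epsilon^{\frac1{p-1}-\frac1{q-1}}\to1,\qquad r_\epsilon=c_\epsilon\,\rho^{2-m}\zeta .$$
At the fixed point, $\|\xi\|_{C^1}=o(1)$ and $\|\zeta\|_*=O_K(1)$, with $K$ now fixed. These are the estimates stated in the theorem. They give $\|r_\epsilon\|_{H^1}=O(\epsilon)$, and the convergence of $|\nabla u_\epsilon|^2$ follows by rescaling each fibre. ∎

**Remark (equation (2) is forced).** Let $\mu_0$ be any positive $C^2$ function on $\Gamma$. Suppose that, along a sequence $\epsilon\to0$, (5) has solutions $U+\epsilon\phi$ with $\mu\to\mu_0$ in $C^2$ and with $\|d\|_{C^2}+\|\phi\|_*$ bounded. Take $e=0$ and $j=N+1$ in (14), and pass to the limit in distributions. Only $\int E_0Z_{N+1}$ survives. By (12), $\mu_0$ solves (2) with the constants of Section 1.
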